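# Exotic embeddings of $\#k\,\mathbb{RP}^2$ in the 4-sphere from three torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Finashin's theorem that $\#k\mathbb{RP}^2$, $k\ge6$, has infinitely many smooth embeddings in $S^4$ that are ambiently homeomorphic but pairwise ambiently non-diffeomorphic. The proof also covers $k=5$. The double branched covers are assembled from three copies of one flat torus bundle with a real structure. No rational blowdown, knot surgery or tangle diagram is needed.

## §1. Introduction

**Theorem A.** *Let $k\ge5$. There is an infinite sequence of smooth surfaces $F_i\subset S^4$, each homeomorphic to $\#k\mathbb{RP}^2$, with normal Euler number $2k-4$ and with $\pi_1(S^4\smallsetminus F_i)=\mathbb Z/2$, such that:*

1. *any two of the pairs $(S^4,F_i)$ are related by a homeomorphism that is a diffeomorphism near the surfaces;*
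2. *no two of the pairs are diffeomorphic. In fact, the double covers branched along the $F_i$ are pairwise non-diffeomorphic exotic copies of $\mathbb{CP}^2\#(k-1)\overline{\mathbb{CP}}{}^2$.*

For $k\ge6$ this is the main theorem of Finashin [F], which improved on the examples of Finashin, Kreck and Viro [FKV]. Finashin performs equivariantly the double node surgery and rational blowdown of Park, Stipsicz and Szabó [PSS]. He then follows the group of the surface through both operations by means of knot and tangle diagrams. Rational blowdown also gave one exotic surface with $k=5$ in [MORSU]; we know of no earlier infinite family for $k=5$ with this Euler number. Other exotic non-orientable surfaces are due to Havens [H] and, by a different method, to Miyazawa [M].

We keep the strategy of [FKV], which is to distinguish surfaces by their double covers, but we use different covers from those of [PSS]. They are built so that the quotient is recognized by cancelling three pairs of handles, and so that the group of the surface needs no separate computation.

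Let $Z$ be a closed, oriented, simply connected 4-manifold with $b^+=1$. Write $\|Z\|$ for the largest absolute value of its Seiberg–Witten invariants, over all characteristic classes and both chambers. This is an invariant of the oriented smooth manifold. It is finite, because for a fixed metric and small perturbation only finitely many classes contribute, and crossing a wall changes an invariant by at most 1.

**Theorem B.** *There are closed, oriented, simply connected smooth 4-manifolds $X_n$, $n\in\mathbb Z$, with $\chi=6$ and $\sigma=-2$, such that:*

1. *each $X_n$ has an orientation-preserving involution $c$ with non-empty two-dimensional fixed set, and $X_n/c$ is diffeomorphic to $S^4$;*
2. *$\|X_n\|\to\infty$ as $n\to\infty$.*

Recall that $\overline{\mathbb{CP}}{}^2/\mathrm{conj}=S^4$. The branch locus $\overline{\mathbb{RP}}{}^2\subset S^4$ is the standard projective plane with normal Euler number $2$. Its complement has group $\mathbb Z/2$.

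### Theorem B implies Theorem A

Let $F\subset X_n/c=S^4$ be the branch locus. The quotient of $\pi_1(S^4\smallsetminus F)$ by the squares of all meridians contains $\pi_1(X_n)=1$ as a subgroup of index two. So this quotient is $\mathbb Z/2$. It maps onto $H_1(S^4\smallsetminus F;\mathbb Z/2)$, whose rank is the number of components of $F$. Hence $F$ is connected.

The formulas $\chi(X_n)=4-\chi(F)$ and $\sigma(X_n)=-\frac12F^2$ give $\chi(F)=-2$ and $F^2=4$. As $F^2\neq0$, the surface is non-orientable, so $F\cong\#4\mathbb{RP}^2$.

Put $F_n=F\#(k-4)\overline{\mathbb{RP}}{}^2$. This is a copy of $\#k\mathbb{RP}^2$ with normal Euler number $2k-4$. By van Kampen's theorem, a summand $\overline{\mathbb{RP}}{}^2$ changes the group exactly by killing the square of the meridian. Since $k\ge5$, we get $\pi_1(S^4\smallsetminus F_n)=\mathbb Z/2$.

The double cover branched along $F_n$ is $Z_n=X_n\#(k-4)\overline{\mathbb{CP}}{}^2$. By Freedman's theorem [FQ] it is homeomorphic to $\mathbb{CP}^2\#(k-1)\overline{\mathbb{CP}}{}^2$. The blowup formula $SW_{Z\#\overline{\mathbb{CP}}{}^2}(\xi+e)=SW_Z(\xi)$, where $e$ is the exceptional class, holds in each chamber [FS1], [N]. It gives $\|Z_n\|\ge\|X_n\|$. Pass to a subsequence on which $\|Z_n\|$ increases strictly and exceeds its value on the standard manifold. Since $\sigma(Z_n)\ne0$, no diffeomorphism between these manifolds reverses orientation. This proves (2).

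For (1) we use the theorem of Conway, Orson and Powell [COP, Theorem A], which replaces the finiteness theorem of [FKV] used in [F]. It states that a locally flat $\#k\mathbb{RP}^2\subset S^4$ with group $\mathbb Z/2$ and normal Euler number different from $\pm2k$ is topologically isotopic to the standard surface with the same Euler number. So our pairs are all homeomorphic.

By uniqueness of normal bundles [FQ, §9.3], such a homeomorphism can be isotoped to restrict to an isomorphism of normal disc bundles. Homeomorphisms of surfaces are isotopic to diffeomorphisms, so this isomorphism is isotopic through bundle isomorphisms to a smooth one. Absorbing the isotopy in a collar proves (1). ∎

*Remark.* The $X_n$ are themselves double covers of $S^4$ branched along copies of $\#4\mathbb{RP}^2$. We do not determine the groups of those surfaces, and so make no claim for $k=4$.

### Scheme of the proof of Theorem B

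In §2 we write down a torus bundle $B$ with an involution. A section and a fiber of $B$ are copies of the same real elliptic curve. The quotient of $B$ is $S^1\times S^3$, and this remains true after a family of torus surgeries. In §3 we take three copies of $B$, surger one of them, and glue the fiber of each to the section of the next. The quotient then bounds a 5-dimensional handlebody in which all handles cancel. In §4 we compute the fundamental group and the Seiberg–Witten invariants.

Without the involution, the construction follows known lines. The bundle $B$ is the product of a circle with zero surgery on the trefoil. The first of our two sums is of the kind introduced by Akhmedov [A1]. The second follows the constructions of exotic $\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$ by Akhmedov–Park [AP] and Baldridge–Kirk [BK]. The cyclic pattern appears in the pinwheels of Fintushel–Stern [FS2], and the passage to an infinite family is that of Fintushel–Park–Stern [FPS]. Cancelling handles in dimension five goes back to Mazur and Andrews–Curtis [AC].

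Akhmedov [A2] showed that the fiberwise elliptic involutions of these blocks do not glue across the sums. Free anti-symplectic involutions that exchange the two sides of a sum are used in [BSS]. What we add is a real structure that does glue, the identification of its quotient, and the computation of $\pi_1$ for the gluings it requires.

## §2. A real torus bundle and its surgeries

### 2.1. The bundle

Put
$$\zeta=e^{\pi i/3},\qquad \theta=\sqrt{-3}=2\zeta-1,\qquad \Lambda=\mathbb Z[\zeta],\qquad E=\mathbb C/\Lambda .$$
Note that $\zeta-1=\zeta^2$ is a unit of $\Lambda$. The reflection $r(z)=-\bar z$ interchanges the basis vectors $\zeta,\zeta^2$ of $\Lambda$. So $E/r$ is a Möbius band.

Let $y\in\Lambda$ act on $\mathbb C\times E$ by
$$(w,z)\mapsto(w+y,\ \zeta^{\,y+\bar y}z).$$
The quotient $B$ is a flat Kähler surface and a torus bundle over $E$, with $\chi=\sigma=0$. Since $r$ changes the sign of $y+\bar y$, the formula
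$$c(w,z)=(-\bar w,-\bar z)$$
defines an antiholomorphic involution of $B$.

The section $S=\{z=0\}$ and the fiber $\Phi=\{w=0\}$ meet once, and each is a copy of $(E,r)$. Use the coordinates $(p,v)=(z,w)$ near $\Phi$, and $(p,v)=(w,\,ze^{-2\pi i\operatorname{Re}w/3})$ near $S$. They identify a neighborhood of either curve with $E\times D$, where $D\subset\mathbb C$ is a small disc. In both cases the other curve becomes $\{0\}\times D$, and
$$c(p,v)=(c(p),-\bar v).\tag{1}$$

We have $\pi_1(B)=\pi_1(\Phi)\rtimes\pi_1(S)=\Lambda\rtimes\Lambda$. Denote by $m,s$ the basis $\zeta,\theta$ of $\pi_1(S)$. Conjugation by $m$ multiplies $\pi_1(\Phi)$ by $\zeta$, and $s$ is central.

### 2.2. Equivariant torus surgery

Write $w=u+it$. Then $B$ is obtained from $(\mathbb R/\sqrt3\,\mathbb Z)\times[0,\frac12]\times E$, with coordinates $(t,u,z)$, by the identification
$$(t,0,z)\sim\bigl(t+\tfrac{\sqrt3}2,\ \tfrac12,\ \zeta z\bigr).\tag{2}$$
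In these coordinates $c(t,u,z)=(t+\frac{\sqrt3}2,\ \frac12-u,\ -\zeta\bar z)$.

Let $\ell\subset E$ be the circle $\frac12+\mathbb R\zeta^2$; it misses $0$. Let $U$ be a thin round neighborhood of $\{\frac14\}\times\ell$ in $[0,\frac12]\times E$, and put
$$N=(\mathbb R/\sqrt3\,\mathbb Z)\times U\subset B .$$
This is a neighborhood of a linear Lagrangian torus $T$, and it is disjoint from $S\cup\Phi$.

The map $z\mapsto-\zeta\bar z$ shifts $\ell$ by half its length and reverses its normal direction. So $c$ preserves $N$. It acts by a half-turn on the first factor and by a map of $U$ that restricts to a translation of the torus $\partial U$. A translation of order two of the boundary of a solid torus extends to an involution of the solid torus. Hence *$c$ extends, freely and as a product, if $U$ is replaced by any other Dehn filling.*

To name the slopes, let $P=([0,\frac12]\times E)\smallsetminus\operatorname{int}U$. This is a circle bundle over a pair of pants $\Pi$, with fiber $\lambda$ in the direction $\zeta^2$. Let $\alpha$ be the linear loop of class $1$ in $\{0\}\times E$, and let $\beta$ be the linear loop of class $\zeta$ in $\{\frac12\}\times E$. Both pass through $z=0$; join them by the arc $[0,\frac12]\times\{0\}$.

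The resulting graph projects homeomorphically onto a spine of $\Pi$, so it extends to a section. Thus $P=\Pi\times S^1$, and the boundary circles of $\Pi\times\mathrm{pt}$ are $\alpha$, $\beta$ and a curve
$$\kappa=\beta\alpha^{-1}\subset\partial U .$$
The curves $\kappa,\lambda$ form a basis of $H_1(\partial U)$. Both have class $\zeta-1=\zeta^2$ in $[0,\frac12]\times E$, so $\kappa\lambda^{-1}$ is a meridian of $U$.

For $n\in\mathbb Z$, let $B(n)$ be obtained from $B$ by replacing $U$ with the solid torus whose meridian is $\lambda\kappa^n$. Let $B(\infty)$ be obtained in the same way with meridian $\kappa$. Then $B(-1)=B$. All these manifolds contain $S\cup\Phi$ and carry an involution $c$.

### 2.3. The quotient

**Lemma 1.** *For $n\in\mathbb Z$ we have $B(n)/c\cong S^1\times S^3$. The core of the Möbius band $S/c$ generates the fundamental group, and the core of $\Phi/c$ is null-homotopic.*

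*Proof.* The function $t \bmod \frac{\sqrt3}2$ is a $c$-invariant submersion from $B(n)$ to a circle. It makes $B(n)/c$ an orientable bundle over that circle. The band $\Phi/c$ lies in one fiber, while $S/c$ maps to the circle with interval fibers. By Cerf's theorem [C], an orientable $S^3$-bundle over a circle is trivial. So it remains to show that the fiber is $S^3$.

Before the surgery, the level $t=0$ in $B$ is
$$(\mathbb R\times E)\big/\,(u,z)\sim(u+1,\zeta^2z),\qquad\text{with } c(u,z)=(-u,-\bar z).$$
Its quotient is $[0,\frac12]\times E$ with the end $u=0$ folded by $z\mapsto-\bar z$ and the end $u=\frac12$ folded by $z\mapsto-\zeta^2\bar z$.

Near $u=0$ the quotient fibers over a circle by $\operatorname{Im}z$, with fiber the disc $([-\varepsilon,\varepsilon]\times\mathbb R/\mathbb Z)/\pm1$. So the first fold amounts to attaching a solid torus with meridian $\alpha$. The second fold is conjugate to the first by multiplication by $\zeta$, so it attaches a solid torus with meridian $\beta$.

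The level $t=0$ meets $N$ in two copies of $U$, which $c$ interchanges. The fiber of $B(n)/c$ is therefore $P=\Pi\times S^1$ filled along $\alpha$, $\beta$ and $\lambda\kappa^n$. The first two fillings give a solid torus with meridian $\kappa$. The third slope meets $\kappa$ once, so the result is $S^3$. ∎

## §3. Equivariant fiber sums

### 3.1. Sums along real curves

Let $Z$ be a closed oriented 4-manifold with an orientation-preserving involution $c$ whose fixed set is a surface. A *real curve* in $Z$ is a closed, connected, oriented, invariant surface $C$ on which $c$ reverses orientation and has fixed points. A *real framing* of $C$ is an oriented identification of a tubular neighborhood with $C\times D$ in which (1) holds.

Suppose the same real curve $C$ lies in $Z$ and in $Z'$, with real framings. Remove both neighborhoods and glue the boundaries by $(p,v)\mapsto(p,\bar v)$. This map commutes with (1), so the fiber sum $Z\#_CZ'$ inherits an involution. The surface $C/c$ has non-empty boundary, and we present it as a disc with bands.

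**Lemma 2.** *Suppose that $Z/c=\partial V$ and $Z'/c=\partial V'$. Then $(Z\#_CZ')/c$ bounds the 5-manifold obtained from $V\natural V'$ by attaching one 2-handle for each band of $C/c$. If the core loop of the band represents $\gamma$ in $V$ and $\gamma'$ in $V'$, then the attaching circle represents $\gamma\gamma'^{-1}$.*

*Proof.* The manifold $H=(C\times D)/c$ is a disc bundle over $C/c$. This is clear away from the boundary of $C/c$. Over an arc transverse to the boundary, $H$ is the 3-ball $([-1,1]\times D)/c$, which is a collar on the disc $\{1\}\times D$.

Thus $H$ consists of one 0-handle and one 1-handle for each band. The quotient of the sum is the boundary of $V\cup(H\times[0,1])\cup V'$, where $H\times\{0\}$ is glued to $\partial V$ and $H\times\{1\}$ to $\partial V'$. Each $j$-handle of $H$ contributes a $(j+1)$-handle to this union, attached as stated. ∎

### 3.2. Construction of $X_n$

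Take three copies $B_1,B_2,B_3$ of $B$, with sections $S_i$ and fibers $\Phi_i$. Each of these six curves is identified with $E$ and has the real framing of §2.1. Put
$$Y=B_1\#_{\Phi_1=S_2}B_2 .$$
The punctured curves $S_1$ and $\Phi_2$ join up to form a real curve $\Sigma\subset Y$ of genus two and self-intersection zero. It consists of two copies of $(E\smallsetminus\operatorname{int}D,\ r)$ glued by $v\mapsto\bar v$. The quotient $\Sigma/c$ is the boundary sum of two Möbius bands.

Replace $B_3$ by $B(n)$, where $n\in\mathbb Z\cup\{\infty\}$. Smooth the node $wz=0$ of $\Phi_3\cup S_3$ to $wz=\eta$, with $\eta>0$ small, cutting off by a function of $|w|^2+|z|^2$. This gives a symplectic real curve of self-intersection two. Its halves meet along the circle $z=\bar w$, so it is equivariantly diffeomorphic to $\Sigma$. We identify it with $\Sigma$ so that
$$\Phi_3\ \text{corresponds to}\ S_1,\qquad S_3\ \text{corresponds to}\ \Phi_2,$$
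respecting the identifications with $E$.

Blow up two real points of this curve away from the smoothing region. We obtain a manifold $W(n)$ with involution, containing a copy of $\Sigma$ with self-intersection zero. Since $\overline{\mathbb{CP}}{}^2/\mathrm{conj}=S^4$, each blowup only replaces a 4-ball in the quotient by another 4-ball.

Both copies of $\Sigma$ have real framings. Indeed, in a unitary trivialization of the normal bundle, $c(p,v)=(c(p),f(p)\bar v)$ for a map $f:\Sigma\to S^1$ with $f\circ c=f$. Changing the trivialization by $g:\Sigma\to S^1$ divides $f$ by $g\cdot(g\circ c)$. The involution permutes a basis of $H^1(\Sigma;\mathbb Z)=H^1(E)\oplus H^1(E)$ freely, so the invariant class $[f]$ has the form $[g]+c^*[g]$. We may therefore assume that $f=e^{i\psi}$. The function $\psi$ is invariant, because $c$ has fixed points. Then $g=e^{i(\psi+\pi)/2}$ makes $f=-1$.

Fix these choices independently of $n$, and define
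$$X_n=Y\#_\Sigma W(n).$$
This manifold has an involution $c$ with non-empty two-dimensional fixed set. Additivity gives $\chi(X_n)=0+2-2\chi(\Sigma)=6$ and $\sigma(X_n)=-2$. All the $X_n$ are fillings of one manifold $Q=X_{-1}\smallsetminus\operatorname{int}N$.

### 3.3. The quotient

**Lemma 3.** *For $n\in\mathbb Z$, the quotient $X_n/c$ is diffeomorphic to $S^4$.*

*Proof.* By Lemma 1, the quotients of $B_1$, $B_2$ and $W(n)$ bound copies $V_1,V_2,V_3$ of $S^1\times D^4$. The generator $x_i$ of $\pi_1(V_i)$ is the core of $S_i/c$, and the core of $\Phi_i/c$ is trivial in $V_i$.

Homotopic circles in a 4-manifold are isotopic. So a 2-handle attached to $\natural\,S^1\times D^4$ along a circle homotopic to a standard generator, or to its inverse, cancels the corresponding 1-handle, whatever its framing.

By Lemma 2, $Y/c$ bounds $V_1\natural V_2$ with a 2-handle attached along $x_2^{-1}$. After cancellation this is a copy $V$ of $S^1\times D^4$, with generator $x_1$.

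By Lemma 2 again, $X_n/c$ bounds $V\natural V_3$ with two 2-handles. The band $S_1/c=\Phi_3/c$ gives the attaching class $x_1$. The band $\Phi_2/c=S_3/c$ gives $x_1^jx_3^{-1}$ for some $j$. The first 2-handle cancels the 1-handle $x_1$ and leaves $S^1\times D^4$. There the second attaching circle represents $x_3^{-1}$, so the second pair cancels too. Thus $X_n/c=\partial D^5$. ∎

## §4. The fundamental group and the Seiberg–Witten invariants

### 4.1. Generators and relations

**Lemma 4.** *The group $\pi_1(Q)$ is obtained from the free product of $\pi_1(B_1)$, $\pi_1(B_2)$ and $\pi_1(B_3\smallsetminus N)$ by identifying $\pi_1(\Phi_i)=\Lambda$ with $\pi_1(S_{i+1})=\Lambda$, for $i$ mod $3$. Moreover,*
$$\pi_1(B\smallsetminus N)=\langle s\rangle\times\bigl\langle\,\alpha,\lambda,m\ \bigm|\ [\alpha,\lambda]=1,\ \ m\,\alpha\lambda\,m^{-1}=\lambda\,\bigr\rangle .$$
*Here $\alpha,\lambda$ are the basis $1,\zeta^2$ of $\pi_1(\Phi)$, and $\kappa=m\alpha m^{-1}\alpha^{-1}$.*

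*Proof.* Collapsing the meridian circles in the gluing hypersurface maps a sum $Z\#_CZ'$ onto the union $Z\cup_CZ'$. By van Kampen's theorem, the effect on $\pi_1$ is exactly to kill the meridian of $C$.

In our second sum, the meridian of $\Sigma$ is already trivial, since it bounds a disc in an exceptional sphere. The meridian of the first sum is the neck of $\Sigma$. This is identified with the vanishing circle of the smoothed node, so it is trivial as well. Collapsing the neck turns $\Sigma$ into $S_1\vee\Phi_2$ on one side and $\Phi_3\vee S_3$ on the other. This gives the first assertion, with the common point of the sections and fibers as base point.

The group $\pi_1(P)$ is the product of the free group on $\alpha,\beta$ with $\langle\lambda\rangle$. The identification (2) carries the classes $1,\zeta$ at $u=0$ to the classes $\zeta,\zeta^2$ at $u=\frac12$. So it adds the generator $m$ and the relations $m\alpha m^{-1}=\beta$ and $m\,\alpha\lambda\,m^{-1}=\lambda$. The circle in the $t$-direction is the central element $s$. Eliminating $\beta$ gives the presentation. ∎

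### 4.2. Simple connectivity

**Lemma 5.** *For $n\in\mathbb Z$, the group $G=\pi_1(X_n)$ is trivial.*

*Proof.* Let $A_i\subset G$ be the image of $\pi_1(S_i)=\pi_1(\Phi_{i-1})=\Lambda$, with indices mod $3$. Let $m_i,s_i\in A_i$ be the images of $\zeta,\theta$. By Lemma 4, the three abelian groups $A_i$ generate $G$, and:

- (a) $s_i$ commutes with $A_{i+1}$ for every $i$;
- (b) $m_i$ acts on $A_{i+1}$ as multiplication by $\zeta$ for $i=1,2$.

Put $\lambda_j=m_3^{\,j}\lambda\, m_3^{-j}$. Then $\alpha\lambda=\lambda_{-1}$, and the filling relation $\lambda\kappa^n=1$ gives:

- (c) $A_1=\langle\lambda_{-1},\lambda_0\rangle$ and $\lambda_0\,(\lambda_0\lambda_1^{-1}\lambda_0\lambda_{-1}^{-1})^n=1$.

Killing $m_i$ kills $A_{i+1}$. For $i=1,2$ this holds because $\zeta-1$ is a unit, and for $i=3$ it follows from (c). Going around the cycle, we see that *each $m_i$ normally generates $G$.*

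*Claim. Let $i=2$ or $3$. If $A_{i+1}$ normalizes $A_{i-1}$, then $A_i$ has exponent dividing $3$.*

Let $I\subset A_i$ be the image of the ideal $\theta\Lambda$. By (a) and (b), $I$ is generated by the $A_{i-1}$-conjugates of $s_i$. So it is normalized by $A_{i-1}$, and of course by $A_i$. It is also normalized by $A_{i+1}$, which commutes with $s_i$ and normalizes $A_{i-1}$. Hence $I$ is normal in $G$.

The centralizer of $I$ is then a normal subgroup containing $m_i$, so $I$ is central. In particular $m_{i-1}$ acts trivially on $I$. By (b), the ideal $(\zeta-1)\theta\Lambda=\theta\Lambda$ maps trivially to $A_i$. Since $3=-\theta^2$, the claim follows.

Now $A_1$ normalizes $A_2$, so the claim shows that $A_3$ has exponent dividing $3$. Thus $\lambda_j$ depends only on $j$ mod $3$. Consecutive $\lambda_j$ commute, so all three commute. Multiplying the three conjugates of the relation in (c) by powers of $m_3$ gives $\lambda_{-1}\lambda_0\lambda_1=1$. Hence $A_3$ normalizes $A_1$.

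The claim now applies to $i=2$ and gives $m_2^3=1$. But $m_2^3$ acts on $A_3$ as $\zeta^3=-1$, so $A_3$ also has exponent dividing $2$. Therefore $m_3=1$, and $G=1$. ∎

It follows that $b^+(X_n)=1$ for $n\in\mathbb Z$.

### 4.3. Growth of the invariants

**Lemma 6.** *For $n\in\mathbb Z$ we have $\|X_n\|\ge|n|-\|X_0\|$.*

*Proof.* Abelianizing Lemma 4 shows that $H_1(Q)=\mathbb Z$ is generated by $\lambda$, and that $\kappa$ is null-homologous in $Q$. This has three consequences.

- The core torus of the filling in $X_0$ is null-homologous, since its meridian $\lambda$ has infinite order in $H_1(Q)$.
- The core torus $T_\infty\subset X_\infty$ is homologically essential, since its meridian $\kappa$ bounds in $Q$.
- We have $H_1(X_\infty)=\mathbb Z$. With $\chi=6$ and $\sigma=-2$, this gives $b^+(X_\infty)=2$.

Next, $X_\infty$ is symplectic. The curve $\lambda$ is a Lagrangian push-off of a circle on $T$, and $\kappa$ is a meridian plus $\lambda$. So $B(\infty)$ is a Luttinger surgery on $B$. It therefore has a symplectic form, unchanged near $S\cup\Phi$, for which $T_\infty$ is Lagrangian [ADK]. Blowing up makes $W(\infty)$ and its curve $\Sigma$ symplectic.

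By Gompf's theorem [G, Theorem 1.4 and Corollary 1.7], a fiber sum along symplectic surfaces of square zero and equal area is symplectic, for any choice of framings. Moreover, symplectic surfaces meeting them positively at one point join to a symplectic surface. Apply this to $Y$ and then, after rescaling, to $X_\infty$. We get a symplectic form $\omega$ on $X_\infty$ for which $T_\infty$ is Lagrangian.

Let $K$ be the canonical class. It vanishes on a neighborhood of the Lagrangian torus $T_\infty$. So the restriction to $Q$ of the corresponding $\mathrm{spin}^c$ structure extends over each $X_n$; call the resulting characteristic class $\xi_n$.

We use the surgery formula of Morgan, Mrowka and Szabó [MMS], in the form given in [FPS, proof of Theorem 1]. It applies to a null-homologous torus with meridian $\lambda$ and a push-off curve $\kappa$ that bounds in the exterior. It states that
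$$SW_{X_n}(\xi_n)=SW_{X_0}(\xi_0)+n\sum_{j\in\mathbb Z}SW_{X_\infty}\bigl(K+2j[T_\infty]\bigr),$$
where the invariants of $X_n$ and $X_0$ are taken in corresponding chambers.

By Taubes' theorems [T1], [T2], on a symplectic 4-manifold with $b^+>1$ one has $SW(K)=\pm1$, and every other basic class $\xi$ satisfies $\xi\cdot[\omega]<K\cdot[\omega]$. The classes $K+2j[T_\infty]$ are distinct and all have the same pairing with $[\omega]$. So the sum equals $\pm1$, and the lemma follows. ∎

Lemmas 3, 5 and 6 prove Theorem B, and with it Theorem A.
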